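\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\s}[1]{^{[#1]}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Rc}{\check R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\tQ}{\tilde Q}
\newcommand{\hZ}{\hat Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{titlepage}
\vspace*{1in}
\begin{center}
\LARGE The full symmetry of the Izergin-Korepin open spin chain
with nonstandard coproduct
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.5in}
\begin{abstract}
The two nontrivial diagonal $K$ matrices of the Izergin-Korepin
($A_2^{(2)}$) model give open spin chains that are invariant under
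$U_q(sl_2)$ with a nonstandard coproduct. We prove that these chains
have no further symmetry. For the homogeneous chain of any length, and
for any $q$ that is not a root of unity, each joint eigenspace of the
transfer matrices is a single irreducible multiplet, and their commutant
is generated by the quantum group and the transfer matrices themselves.
The eigenvalues are in bijection with the polynomial solutions of two
Wronskian equations. For each length the transfer matrices are
diagonalizable except at finitely many $q$. This proves, for all lengths,
the pattern of degeneracies and multiplicities found numerically for
short chains by Ahmed, Nepomechie and Wang.
\end{abstract}
\end{titlepage}

\section{Introduction and summary}

A symmetry algebra bounds the degeneracies of a spectrum from below,
since each eigenspace must be a sum of multiplets. It is much harder to
bound them from above, that is, to show that no symmetry has been
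overlooked. For an integrable spin chain the difficulty is greatest in
the homogeneous case, where there are no free inhomogeneities with which
to separate the levels. For the Heisenberg chain, the statement that each
eigenspace of the transfer matrix is one $su(2)$ multiplet is a theorem
of Mukhin, Tarasov and Varchenko \cite{MTV}; see also \cite{CLV,Lu}.

We treat this problem for the open chain \cite{Sklyanin} built from the
$A_2^{(2)}$ $R$ matrix of Izergin and Korepin \cite{IK}, with anisotropy
$\eta$. Besides the identity, its boundary Yang-Baxter equation has two
diagonal solutions \cite{MN},
\begin{equation}
K^{(i)}(u)=\diag\Bigl(e^{-u},\
\frac{\sinh\frac12(3\lambda+u)}{\sinh\frac12(3\lambda-u)},\ e^{u}\Bigr),
\qquad \lambda=\eta\pm\frac{i\pi}{2},
\end{equation}
where the upper sign gives $K^{(1)}$ and the lower sign gives $K^{(2)}$.
Let $t^{(i)}(u)$ be the $N$-site transfer matrix with $K^{(i)}$ at both
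ends, as defined in \cite{N99}. Denote the basis at each site by
$\ket{+},\ket{0},\ket{-}$, and put $s^3=\diag(1,0,-1)$,
$s^\pm=\ket{\pm}\langle\mp|$ and $q=e^{4\eta}$. Nepomechie \cite{N99}
conjectured that $t^{(i)}(u)$ commutes for all $N$ with
\begin{equation}
S^\pm=\sum_{k=1}^N s_k^\pm\,q^{s^3_1+\dots+s^3_{k-1}},\qquad
S^3=\sum_{k=1}^N s^3_k .
\label{gens}
\end{equation}
These operators represent $U_q(sl_2)$, called $U_q(o(3))$ in \cite{N99},
with a nonstandard coproduct. If $q$ is not a root of unity, then
\begin{equation}
(\mathbb C^3)^{\otimes N}=\bigoplus_{n=0}^N V_n\otimes H_n ,
\label{decomp}
\end{equation}
where $V_n$ is irreducible of dimension $n+1$, and $H_n$ is the space of
highest-weight vectors with $S^3=n$. The dimension $D_n$ of $H_n$ is the
coefficient of $x^{n+1}$ in $(x-x^{-1})(x+1+x^{-1})^N$.

The symmetry was extended to higher rank by Ahmed, Nepomechie and Wang
\cite{ANW}, and the conjecture was proved by Nepomechie and Retore
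\cite{NR1} for five series of affine algebras. Bethe Ansatz formulas for
the eigenvalues appear in \cite{YB,LSY,NR2}, and the fusion hierarchy of
the equivalent loop model was constructed in \cite{BMS}. In \cite{ANW} it
was found numerically, for short chains and generic $\eta$, that the
degeneracies are exactly those of (\ref{decomp}) and that the Bethe
Ansatz accounts for all of them.

To our knowledge, the converse of the symmetry theorem has remained open:
is (\ref{gens}) the \emph{whole} symmetry? We show that it is. To state
the result, set
\begin{equation}
\mu=2\sinh\frac u2,\quad \nu=2\cosh\frac u2,\quad \sigma=\mu\nu,\quad
h=\frac\nu\mu,\qquad f\s{k}(u)=f(u+k\lambda).
\end{equation}
Let $\cP_k$ be the space of polynomials of degree at most $k$ in
$X=2\cosh u$. Put $P=(X-2)^N$ and $F=\sigma P$, and normalize the
transfer matrix as $t(u)=-(-4)^N\mu(u-3\lambda)^2\,t^{(i)}(u)$. Consider
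the ``$Q$-system''
\begin{align}
\tQ\s{1}Q\s{-1}-\tQ\s{-1}Q\s{1}&=\sigma\,\mu\s{2}\mu\s{-2}\,Z\s{1}Z\s{-1},
\label{QQ1}\\
\tQ\s{2}Q\s{-2}-\tQ\s{-2}Q\s{2}&=F\,\mu\s{1}\mu\s{-1}\,Z .
\label{QQ2}
\end{align}
A \emph{solution of type $n$} consists of polynomials $Q,\tQ,Z$ in $X$ of
degrees $m=N-n$, $\tilde m=N+n+2$ and $N$, such that $Q$ is monic and
$\tQ$ has no $X^m$ term. To a function $\Lambda(u)$ we attach
\begin{equation}
T=\frac{h\,\sigma\s{1}\sigma\s{-1}}{\mu\s{2}\mu\s{-2}}\,\Lambda\s{3},
\end{equation}
and we denote by $\Lambda_Q$ the function for which
\begin{equation}
T=h\s{2}F\s{-1}F\s{-3}\frac{Q\s{5}}{Q\s{1}}
-hF\s{3}F\s{-3}\frac{Q\s{3}Q\s{-3}}{Q\s{1}Q\s{-1}}
+h\s{-2}F\s{1}F\s{3}\frac{Q\s{-5}}{Q\s{-1}} .
\label{TQ}
\end{equation}
This is the known Bethe Ansatz expression. By an eigenspace we always
mean a joint eigenspace
$\{v:\ t(u)v=\Lambda(u)v \text{ for all } u\}$.

\begin{theorem}
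Let $N\ge1$, let the boundary matrix be $K^{(1)}$ or $K^{(2)}$, and
suppose that $q$ is not a root of unity.
\begin{enumerate}
\item[(a)] Every eigenspace of $t$ is a single irreducible multiplet. An
operator commutes with all $t(u)$ if and only if it lies in the algebra
generated by $S^\pm$, $S^3$ and the $t(u)$.
\item[(b)] For $0\le n\le N$, the map $(Q,\tQ,Z)\mapsto\Lambda_Q$ is a
bijection from the solutions of type $n$ to the eigenvalues whose
eigenspace has dimension $n+1$.
\item[(c)] For each $N$, outside a finite set of values of $q$, the
$t(u)$ are simultaneously diagonalizable. There are then exactly $D_n$
eigenvalues of degeneracy $n+1$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) require no genericity of $q$, and they allow repeated
or singular Bethe roots. The exceptional values in (c) do occur, already
for $N=2$. Section 2 contains the proof, and Section 3 describes some
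consequences.

\section{Some details}

We first introduce inhomogeneities and solve the model when they are far
apart, a regime used for Gaudin models in \cite{RV}. This yields the
$Q$-system as an operator identity. As in \cite{MTV}, we then study the
algebra of transfer matrices over the ring of symmetric functions of the
inhomogeneities. For the Heisenberg chain that algebra is a polynomial
ring. No such description is available here, and we show instead, by a
residue identity, that its spectrum is smooth at the homogeneous point.

We write $r=e^\lambda$ and $z=e^u$, so that $q=r^4$. Zeros in $u$ are
counted modulo $2\pi i$. Except in Section \ref{sec:c}, $q$ is not a root
of unity.

\subsection{The transfer matrix}

We use the gauge of \cite{NR1}, in which $R_{12}(u)$ is conjugated by
$e^{us_1^3/2}$. Let $\psi=\pm i(r^{-2}\ket{+-}-r^2\ket{-+})$. Up to the
factor $\pm i/2$, the permutation matrix times the $R$ matrix of
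\cite{N99} becomes the symmetric matrix $\Rc(u)$ given, for $k,l=\pm$, by
\begin{equation}
\begin{aligned}
\Rc\ket{kl}&=c\ket{kl}+(\psi^t\ket{kl})\,(d\,\psi+g\ket{00}),&\quad
\Rc\ket{00}&=a\ket{00}+g\,\psi,\\
\Rc\ket{k0}&=e\ket{k0}+b\ket{0k},&
\Rc\ket{0k}&=e\ket{0k}+b\ket{k0},
\end{aligned}
\label{R}
\end{equation}
with the weights of the dilute loop model \cite{YB,BMS},
\begin{align*}
b&=\mu(u)\mu(6\lambda-u),& c&=\mu(4\lambda-u)\mu(6\lambda-u),&
d&=\mu(u)\mu(u-2\lambda),\\
a&=b+\mu(4\lambda)\mu(6\lambda),& e&=\mu(4\lambda)\mu(6\lambda-u),&
g&=\mu(4\lambda)\mu(u).
\end{align*}
Put $K(u)=\diag(\mu(3\lambda-u),\mu(3\lambda+u),\mu(3\lambda-u))$ and
$M=\diag(-q^{-1},1,-q)$, and let $\Rc_j$ act on sites $j,j+1$. For
inhomogeneities $\theta=(\theta_1,\dots,\theta_N)$ define
\begin{equation}
\begin{gathered}
\cT_1(u)=K_1(u),\qquad
\cT_{j+1}(u)=\Rc_j(u-\theta_j)\,\cT_j(u)\,\Rc_j(u+\theta_j),\\
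t(u;\theta)=\tr_{N+1}M_{N+1}K_{N+1}(6\lambda-u)\,\cT_{N+1}(u).
\end{gathered}
\label{t}
\end{equation}
This is Sklyanin's commuting family, and $t(u;0)$ is the matrix of
Section 1. From now on
\[
P=\prod_{j=1}^N(X-2\cosh\theta_j),\qquad F=\sigma P,
\]
also in (\ref{QQ1})--(\ref{TQ}).

Besides the bulk and boundary Yang-Baxter equations, we have
\[
\Rc(0)=c(0),\qquad \Rc(u)\Rc(-u)=c(u)c(-u),\qquad
\Rc(u+2\pi i)=\Sigma_1\Rc(u)\Sigma_2=\Sigma_2\Rc(u)\Sigma_1,
\]
where $\Sigma=\diag(1,-1,1)$. The product $K(u)K(-u)$ is a scalar, and
\begin{equation}
\tr_2M_2K_2(6\lambda-u)\Rc(2u)=f(u)K_1(u),\qquad
f=\sigma\s{-6}\mu\s{-5}\nu\s{-1}.
\label{bc}
\end{equation}
In the usual planar diagrams, the cup is the invariant vector
$\psi+\ket{00}$ and the cap is its transpose. Then $\tr M(\cdot)$ closes
a line, and a quarter turn takes $\Rc(u)$ to $\Rc(6\lambda-u)$. All the
ingredients of (\ref{t}) are intertwiners, so $t(u;\theta)$ commutes with
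(\ref{gens}).

We also have the standard relations $t(u)=t(u+2\pi i)=t(6\lambda-u)$. For
the last, one creates a crossing at one boundary by (\ref{bc}), moves it
along the chain, and absorbs it at the other boundary. Together with the
growth of the weights, they show that the entries of $t\s{3}$ lie in
$\cP_{2N+1}$.

Let $w_0$ change the sign of $\theta_1$, and let $w_j$ exchange
$\theta_j$ and $\theta_{j+1}$. The Yang-Baxter equations give
\begin{equation}
t(u;\theta)\,G_j=G_j\,t(u;w_j\theta),\qquad
G_0=\frac{K_1(\theta_1)}{\mu(3\lambda-\theta_1)},\quad
G_j=\frac{\Rc_j(\theta_{j+1}-\theta_j)}{c(\theta_{j+1}-\theta_j)}\ \ (j\ge1).
\label{exch}
\end{equation}

The next lemma is a form of the fusion relations of \cite{BMS}; compare
\cite{Hao}. We include a derivation in our conventions. Here $\Lambda_1$
is $\Lambda_Q$ with $Q=1$.

\begin{lemma}\label{lem:fusion}
For generic $\theta$, the operator $\phi=t/\Lambda_1$ obeys, for all $j$,
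\begin{equation}
\phi(0)=\phi(i\pi)=1,\quad
\phi(\theta_j)\phi(\theta_j+6\lambda)=1,\quad
\phi(\theta_j)\phi(\theta_j+4\lambda)=\phi(\theta_j+2\lambda).
\label{fus}
\end{equation}
\end{lemma}

\begin{proof}
Since $K(0)\propto1$ and $K(i\pi)\propto\Sigma$, unitarity shows that
$t(0)$ and $t(i\pi)$ are scalars. By (\ref{exch}) we may take $j=N$.
Writing $v=\theta_N$, we obtain from (\ref{bc})
\begin{equation}
t(v)=c(0)f(v)\,\cT_N(v)K_N(v),\qquad
t(-v)=c(0)f(-v)\,K_N(-v)\cT_N(-v).
\label{scat}
\end{equation}
Hence $t(v)t(v+6\lambda)=t(v)t(-v)$ is a scalar.

Define a trivalent vertex, invariant under rotations, by
$Y\ket{\pm}=\ket{\pm0}+\ket{0\pm}$ and
$Y\ket0=\psi+2\cosh\lambda\ket{00}$. Then $\Rc(4\lambda)\propto YY^t$ and
$\Rc(2\lambda)\propto Y_1^tY_2$. Substitution of (\ref{R}) gives
\begin{align}
Y^tK_1(u+2\lambda)\Rc(2u)K_1(u-2\lambda)
&=-\nu\s{-3}\sigma\s{2}\mu\s{1}\mu\s{-5}\,K(u)Y^t,\label{boot}\\
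Y_2^t\Rc_1(u+2\lambda)\Rc_2(u-2\lambda)
&=-\mu\s{2}\mu\s{-8}\,\Rc(u)Y_1^t,\notag
\end{align}
and the second identity also holds with the labels $1,2$ exchanged.
Induction on $N$, using the Yang-Baxter equation, gives
$Y_N^t\cT_N(u+2\lambda)\Rc_N(2u)\cT_N(u-2\lambda)\propto\cT_N(u)Y_N^t$.
Therefore
\[
t(v+4\lambda)t(v)\propto\tr_{N+1}\bigl[M_{N+1}K_{N+1}(2\lambda-v)\,
Y_N\cT_N(v+2\lambda)Y_N^t\bigr]K_N(v).
\]
The same diagram results from $t(v+2\lambda)$. Indeed, write its factor
$\Rc_N(2\lambda)$ as two vertices. To the vertex on the auxiliary line,
apply the transpose of (\ref{boot}) at $u=2\lambda-v$, rotated by a
quarter turn. Thus (\ref{fus}) holds up to scalar factors.

To fix the factors, it suffices to show that $\Lambda_1$ is the
eigenvalue on $\ket{+\cdots+}$. By (\ref{bc})--(\ref{scat}), at each of
the $2N+2$ zeros of $F$ this eigenvalue equals
$f(u)\mu(3\lambda-u)^2P\s{-4}P\s{-6}/c(2u)$. So does $\Lambda_1$.
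Moreover $\Lambda_1\s{3}\in\cP_{2N+1}$. To see this, note that
(\ref{TQ}) is odd and periodic, so it vanishes at $i\pi$. It also
vanishes at the zeros of $\sigma\s{\pm1}$, where one term is zero and the
other two cancel. Interpolation completes the proof.
\end{proof}

\subsection{Widely separated inhomogeneities}

Call $Q$ \emph{regular} if its zeros are simple and it has no zero in
common with $Q\s{k}$ for $0<|k|\le8$, or with $F\s{k}$ for $|k|\le8$. The
Bethe equations are
\begin{equation}
h\s{1}F\s{-2}Q\s{4}Q\s{-2}=h\s{-1}F\s{2}Q\s{-4}Q\s{2}
\qquad\text{at the zeros of }Q.
\label{BE}
\end{equation}
For regular $Q$ they cancel the poles of (\ref{TQ}) at the zeros of
$Q\s{\pm1}$. The argument just given then shows that
$\Lambda_Q\s{3}\in\cP_{2N+1}$. Substituting (\ref{TQ}), one finds that
$y=Q$ satisfies the linear equation
\begin{equation}
F\s{-4}T\s{1}y\s{2}+F\s{4}T\s{-1}y\s{-2}
=F\bigl(h\s{3}F\s{-2}F\s{-4}y\s{6}+h\s{-3}F\s{2}F\s{4}y\s{-6}\bigr).
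\label{L}
\end{equation}
The ratio $\phi=\Lambda_Q/\Lambda_1$ equals $Q\s{2}/Q\s{-2}$ at the zeros
of $F$. This fact and (\ref{L}) at $u=\theta_j$ show that $\phi$ obeys
(\ref{fus}).

Put $x_0=1$, $x_j=e^{\theta_j}$ and $\epsilon_j=x_{j-1}/x_j$.

\begin{lemma}\label{lem:far}
The coefficient of $X^{2N+1}$ in $t\s{3}$ acts on $H_n$ as
$q^{n+1}+q^{-n-1}-1$. If all $\epsilon_j$ are small enough, $t$ has $D_n$
distinct eigenvalues on $H_n$. If $\lambda$ is fixed near $0$ and the
$\epsilon_j$ are small enough, each of these eigenvalues is $\Lambda_Q$
for a regular solution $Q$ of (\ref{BE}) of degree $N-n$.
\end{lemma}

\begin{proof}
\emph{The spectrum.} Write
\[
t\s{3}=\sum_{k=0}^{2N+1}\gamma_k\tau_k\,(z^k+z^{-k}),\qquad
\gamma_{2j+1}=(x_{j+1}\cdots x_N)^2,\quad \gamma_{2j}=x_j\gamma_{2j+1}.
\]
Cauchy's estimate on $|z|=|x_j|$ shows that $\tau_{2j}$ stays bounded as
$\epsilon\to0$. For the odd coefficients, note that
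$e^{\mp u}\Rc(u)\to(-r^{-3}B)^{\pm1}$ as ${\rm Re}\,u\to\pm\infty$. Here
$B$ is the permutation if one of the two sites is in the state $\ket0$,
and otherwise it is the Temperley-Lieb braiding
$-r^{-2}-r^2\psi\psi^t$.

For $|x_j|\ll|z|\ll|x_{j+1}|$, with $x_{N+1}=\infty$, the auxiliary line
therefore becomes a loop that encircles the first $j$ lines and is
unlinked from the others. The two $K$ matrices contribute $-z$. An empty
loop has value $1$, and an occupied loop around $V_k$ has value
$-q^{k+1}-q^{-k-1}$ \cite{KL}. Cauchy's formula gives
\[
\tau_{2j+1}\to C_j-1,
\]
where $C_j$ is the Casimir operator of the first $j$ sites, equal to
$q^{k+1}+q^{-k-1}$ on $V_k$. For $j=N$ we may let $z\to\infty$ at fixed
$\theta$, so $\tau_{2N+1}=C_N-1$ exactly.

The $C_j$ have simple joint spectrum on $H_n$. It is labelled by the
paths $0=n_0,n_1,\dots,n_N=n$ with $n_j\ge0$ and $|n_j-n_{j-1}|\le1$.
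This proves the first two claims.

\emph{The Bethe roots.} Fix a path. For each $j$ we seek
$1+n_{j-1}-n_j$ zeros of $Q$ of the form $z=x_jw$, together with their
inverses. Let $y(w)$ be the monic polynomial with these roots $w$. Put
$p=w-1$ and $\omega=q^{k+1}$, where $k=n_{j-1}$; a shift $[l]$ now means
$w\mapsto r^lw$. Written as ratios, the equations (\ref{BE}) are
holomorphic at $\epsilon=0$, where they decouple into
\[
p\s{-2}y\s{4}y\s{-2}=\omega\,p\s{2}y\s{-4}y\s{2}
\qquad\text{at the roots of }y.
\]
Take the logarithm and divide by $4\lambda$. At $\lambda=0$ the result is
\[
\sum_{w'\ne w}\frac{w}{w-w'}-\frac{w}{w-1}=k+\frac12 .
\]
These equations say that $y$ divides
$\frac12w(w-1)y''-\bigl(w+(k+\frac12)(w-1)\bigr)y'$. In degrees one and
two this is a nonsingular linear system for the coefficients of $y$, with
solutions
\[
y=w-\frac{2k+1}{2k+3},\qquad y=w^2-\frac{4k}{2k+1}\,w+\frac{k}{k+1}.
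\]
Degree two is needed only for $k\ge1$. The roots are distinct and differ
from $0$ and $1$. The implicit function theorem, applied first in
$\lambda$ and then in $\epsilon$, gives a regular solution $Q$ of degree
$N-n$.

\emph{Identification.} Expand $\Lambda_Q$ in the same way as $t$, and put
$\ell_j(w)=\tau_{2j-1}w^{-1}+\tau_{2j}+\tau_{2j+1}w$. By (\ref{TQ}),
$w\ell_j(w)$ tends to
\begin{equation}
\omega^{-1}p\s{-1}p\s{-3}\frac{y\s{5}}{y\s{1}}
-p\s{3}p\s{-3}\frac{y\s{3}y\s{-3}}{y\s{1}y\s{-1}}
+\omega\,p\s{1}p\s{3}\frac{y\s{-5}}{y\s{-1}} .
\label{ell}
\end{equation}
In particular, the odd coefficients of $\Lambda_Q$ have the same limits
as those of the eigenvalue labelled by our path.

Now regard (\ref{fus}) as $2N+2$ equations for numbers
$\tau_0,\dots,\tau_{2N+1}$. Their coefficients are holomorphic at
$\epsilon=0$, because (\ref{ell}) with $y=1$ is nonzero at
$w=r^{\pm1},r^{\pm3}$. At $\epsilon=0$, the first two equations are a
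nonsingular linear system for $\tau_0,\tau_1$. The others become
\[
\ell_j(r^{-3})\,\ell_j(r^3)=c_1,\qquad
\ell_j(r^{-3})\,\ell_j(r)=c_2\,\ell_j(r^{-1}),
\]
with nonzero constants $c_1,c_2$. Substitution shows that (\ref{ell})
with $y=1$ satisfies these for every $\omega$.

For given $\tau_{2j-1}$, we have two distinct conics in the plane
$(\tau_{2j},\tau_{2j+1})$. The first is smooth, and they share a point at
infinity. By B\'ezout's theorem they have at most three finite
intersections, counted with multiplicity. For
$\tau_{2j-1}=\omega+\omega^{-1}-1$ we know three: (\ref{ell}) with $y=1$,
with the linear $y$ found above, and with $y=1$ and $\omega$ inverted.
Their values of $\tau_{2j+1}$ are $q^l+q^{-l}-1$ with $l=k+2,k+1,k$,
which are distinct. All three intersections are therefore transversal.

Thus the path determines one solution of the limiting system, and this
solution is nondegenerate. The coefficients of the eigenvalue, being
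bounded, converge to it. So do those of $\Lambda_Q$. By uniqueness in the
implicit function theorem, the two agree for small $\epsilon$.
\end{proof}

\subsection{The $Q$-system}

We now construct a second polynomial $\tQ$, following the method of
\cite{PS}. Related systems for other models are found in
\cite{BGJN,LM,Tsuboi}. Put
\[
W_k=\tQ\s{k}Q\s{-k}-\tQ\s{-k}Q\s{k},\quad \hZ=\mu\s{1}\mu\s{-1}Z,\quad
\alpha=\mu\s{-3}\nu\s{-1},\quad \beta=\mu\s{3}\nu\s{1}.
\]
The $Q$-system reads $W_1=h\hZ\s{1}\hZ\s{-1}$ and $W_2=F\hZ$. Every $y$
in the span of $Q,\tQ$ satisfies
$W_1\s{-1}y\s{2}+W_1\s{1}y\s{-2}=W_2\,y$. Hence, given (\ref{QQ1}),
equation (\ref{QQ2}) is equivalent to
\begin{equation}
\alpha Z\s{-2}y\s{2}+\beta Z\s{2}y\s{-2}=Fy
\label{E}
\end{equation}
for one, and then for every, nonzero $y$ in the span.

\begin{lemma}\label{lem:Q}
Fix $n$. There are expressions $Q,\tQ,Z$, of the form required for type
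$n$, whose coefficients are polynomials in those of $t$ and $P$ and whose
leading coefficients are nonzero constants, with the following
properties on $H_n$ for all $\theta$. They satisfy (\ref{QQ1}),
(\ref{QQ2}) and, after clearing denominators, $t=\Lambda_Q$. For
$y=Q$ and $y=\tQ$ they satisfy (\ref{E}) and
\begin{equation}
t\,y\s{-2}\equiv\Lambda_1\,y\s{2},\qquad
t\,\alpha Z\s{-2}\equiv-\Lambda_1\,\beta Z\s{2}\pmod F
\label{cong}
\end{equation}
as Laurent polynomials in $z$.
\end{lemma}

\begin{proof}
First take an eigenvalue $\Lambda_Q$ from Lemma \ref{lem:far}. By
(\ref{BE}), there is a polynomial $Z'$ in $X$ such that
\[
Z'=\frac{F\s{2}Q\s{2}}{\alpha\s{2}Q\s{4}}
=\frac{F\s{-2}Q\s{-2}}{\beta\s{-2}Q\s{-4}}
\qquad\text{at the zeros of }Q.
\]
Then $FQ-\alpha {Z'}\s{-2}Q\s{2}-\beta {Z'}\s{2}Q\s{-2}$ is
$Q\s{2}Q\s{-2}$ times a Laurent polynomial that is odd in $u$. The map
$U\mapsto\alpha U\s{-2}+\beta U\s{2}$ from $\cP_k$ to $\sigma\cP_k$ is
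triangular, with nonzero diagonal entries $r^{2l+2}+r^{-2l-2}$. So some
$Z=Z'+QU$ solves (\ref{E}) with $y=Q$.

Let $W$ be the right side of (\ref{QQ1}). By (\ref{E}), we have
$-W\s{1}/Q\s{2}=W\s{-1}/Q\s{-2}$ at the zeros of $Q$. Interpolate these
values by a polynomial $Q'$. Since $U\mapsto U\s{1}-U\s{-1}$ maps
$\cP_{k+1}$ onto $\sigma\cP_k$, the same argument gives a solution
$\tQ=Q'+QU$ of (\ref{QQ1}). We remove its $X^m$ term by subtracting a
multiple of $Q$. Equation (\ref{QQ2}) follows. Comparison of leading
terms gives the stated degrees. With $\zeta=r^{2n+2}$, the leading
coefficients of $Z$ and $\tQ$ are $(\zeta+\zeta^{-1})^{-1}$ and
$(\zeta+\zeta^{-1})^{-2}(\zeta-\zeta^{-1})^{-1}$.

Next, write (\ref{TQ}) with any nonzero solution $y$ of (\ref{E}) in
place of $Q$. Eliminate $y\s{\pm5}$ by the shifts $[\pm3]$ of (\ref{E}).
The shifts $[\pm1]$ give
\[
\Bigl(F\s{1}-h\hZ\s{-1}\frac{y\s{3}}{y\s{1}}\Bigr)
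\Bigl(F\s{-1}-h\hZ\s{1}\frac{y\s{-3}}{y\s{-1}}\Bigr)
=h\s{2}h\s{-2}\hZ\s{3}\hZ\s{-3},
\]
and we obtain
\begin{align*}
\hZ\s{1}\hZ\s{-1}T={}&h^{-1}F\s{3}F\s{-3}
\bigl(F\s{1}F\s{-1}-h\s{2}h\s{-2}\hZ\s{3}\hZ\s{-3}\bigr)\\
&-h\s{4}F\s{-1}F\s{-3}\hZ\s{5}\hZ\s{-1}
-h\s{-4}F\s{1}F\s{3}\hZ\s{-5}\hZ\s{1}.
\end{align*}
This does not involve $y$. Hence $\tQ$ also solves (\ref{L}), with the
same $T$.

Expand (\ref{L}) at $z=\infty$. The term $X^k$ of $y$ first contributes
at order $z^{k+3N+3}$, with coefficient
\[
\pm(r^{2l}+r^{-2l})(q^l+q^{-l}-q^{n+1}-q^{-n-1}),\qquad l=k-N-1.
\]
This vanishes only for $k=m$ and $k=\tilde m$. The remaining coefficients
of $Q$ and $\tQ$ are therefore given recursively by polynomials in the
coefficients of the eigenvalue and of $P$. Division in (\ref{QQ2}) does
the same for $Z$. These polynomials depend rationally on $r$, with poles
only at $0$ and at roots of unity. We substitute $t$ for the eigenvalue
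in them.

The asserted identities now hold on $H_n$ for $\lambda$ and $\theta$ as
in Lemma \ref{lem:far}. For (\ref{cong}), use
$\Lambda_Q/\Lambda_1=Q\s{2}/Q\s{-2}$ at the simple zeros of $F$, together
with (\ref{QQ2}) and (\ref{E}). Express each congruence as the vanishing
of a remainder, and multiply all the identities by the projector onto
$V_n\otimes H_n$. They become matrix identities that are entire in
$\theta$ and meromorphic in $\lambda$, with no poles unless $q$ is a root
of unity. They extend to all $\theta$, and then to all the required
$\lambda$, by analytic continuation.
\end{proof}

The zeros of $Q$ may be in special position. As in \cite{MV}, we avoid
this by passing to a generic element of the span of $Q$ and $\tQ$.

\begin{lemma}\label{lem:coprime}
Suppose that no two zeros of $F$ differ by $4\lambda$, $6\lambda$ or
$8\lambda$, as is the case for $\theta=0$. Then, for any solution of the
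$Q$-system, $Q,\tQ,Z$ have no common zero. Moreover, for all but finitely
many constants $\xi$, the polynomial $y=\tQ+\xi Q$ has no zero in common
with $Z$ or with $y\s{2}$.
\end{lemma}

\begin{proof}
The Pl\"ucker relation $W_3W_1=W_2\s{1}W_2\s{-1}-W_1\s{2}W_1\s{-2}$ gives
\[
hW_3+\nu\s{2}\nu\s{-2}\mu\s{4}\mu\s{-4}Z\s{3}Z\s{-3}=F\s{1}F\s{-1}.
\]
If $Q,\tQ,Z$ vanish at $v$, the left side vanishes at $v\pm3\lambda$.
This remains true if one of these points is the pole of $h$, since $W_3$
then has at least a double zero there. So $F$ vanishes at $v+2\lambda$ or
$v+4\lambda$, and also at $v-2\lambda$ or $v-4\lambda$. This is excluded.

If $Q$ and $\tQ$ both vanished at both points $v\pm\lambda$, then $W_1$
would have a multiple zero at $v$. The zeros of
$\sigma\mu\s{2}\mu\s{-2}$ are simple, so $Z$ would vanish at one of the
two points, which we have just ruled out. A common zero of $y\s{1}$ and
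$y\s{-1}$ is a zero of $W_1$. Thus each zero of $W_1$, and each zero of
$Z$, excludes at most one value of $\xi$.
\end{proof}

\subsection{A residue identity}

For nonsingular Bethe roots, the next lemma expresses the familiar fact
that eigenvalues are derivatives of a Yang-Yang function; compare
\cite{RV}. We need it for arbitrary roots and for all first-order
variations. For two variations $\delta_1,\delta_2$ we write
$\delta f\wedge\delta g=\delta_1f\,\delta_2g-\delta_2f\,\delta_1g$.
Residues are taken with respect to $du$.

\begin{lemma}\label{lem:res}
Let $P=(X-2)^N$, and let $y,Z$ be as in Lemma \ref{lem:coprime}. Put
$\Pi=y\s{2}/y\s{-2}$ if $y(2\lambda)\ne0$, and
$\Pi=-\beta Z\s{2}/(\alpha Z\s{-2})$ otherwise. For any two first-order
variations of $(y,Z,P)$ that preserve (\ref{E}) and the leading terms,
\[
\Res_{u=0}\ \delta\log P\wedge\delta\log\Pi=0 .
\]
\end{lemma}

\begin{proof}
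Let $\kappa=\delta\log y$. We use two elementary facts.
\begin{enumerate}
\item[(i)] If $f$ and $g$ are holomorphic, then
$\delta\log f\wedge\delta\log(1+fg)=\delta f\wedge\delta g/(1+fg)$ has no
pole at the zeros of $f$.
\item[(ii)] If $y$ and $y\s{k}$ have no common zero, then
$\sum_{y=0}\Res\,(\kappa\s{k}-\kappa\s{-k})\wedge\kappa=0$. Indeed, after
a shift this is the sum of all the residues of
$\kappa\s{k}\wedge\kappa$, a rational function of $z$ that vanishes at
$0$ and $\infty$.
\end{enumerate}

Let $E$ denote the left side of (\ref{E}), so that $E=Fy$ for the given
pair $(y,Z)$. For each zero $v$ of $E$, put $\Pi_v=y\s{2}/y\s{-2}$ if
$y(v\pm2\lambda)\ne0$. This covers all zeros of $y$. In the remaining
case $v$ is $0$ or $i\pi$, and $y(v\pm2\lambda)=0$. Then
$Z(v\pm2\lambda)\neq0$, and we put
$\Pi_v=-\beta Z\s{2}/(\alpha Z\s{-2})$. In both cases $\Pi_v$ is
holomorphic and nonzero near $v$, and $\Pi_0=\Pi$.

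Now let $(y,Z)$ vary \emph{freely} near the given pair, with fixed leading
terms. Using fixed small circles around the points $v$, define the
holomorphic two-form
\[
\Omega=\sum_v\frac1{2\pi i}\oint_v\chi\wedge\delta\log\Pi_v\,du,
\qquad \chi=\delta\log E .
\]
We claim that $\Omega=0$. It suffices to treat the dense set of pairs for
which $y$ has no zero in common with
$\alpha\s{2}\beta\s{-2}Zy\s{4}y\s{-4}$. Since
\[
E\s{2}\equiv\alpha\s{2}Zy\s{4},\qquad
E\s{-2}\equiv\beta\s{-2}Zy\s{-4}\pmod y,
\]
the functions $E$ and $y\s{\pm2}$ then have no common zero. The two
expressions for $\Pi_v$ agree modulo $E$. Applying in turn (i), the
residue theorem, (i) and (ii), we find
\begin{align*}
\Omega&=\sum_{E=0}\Res\,\chi\wedge(\kappa\s{2}-\kappa\s{-2})
=\sum_{y=0}\Res\,(\chi\s{2}-\chi\s{-2})\wedge\kappa\\
&=\sum_{y=0}\Res\,(\kappa\s{4}-\kappa\s{-4})\wedge\kappa=0 .
\end{align*}

Return to the given pair and the given variations, for which
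$\chi=\delta\log P+\kappa$. The contribution of $\kappa$ to $\Omega$
vanishes by (ii) with $k=2$. What remains is the asserted residue.
\end{proof}

\subsection{The homogeneous chain: proof of (a)}

By unitarity and the Yang-Baxter equations, the formula
$(w_jv)(\theta)=G_j\,v(w_j\theta)$ defines an action of the group of
signed permutations on germs of $H_n$-valued functions at $\theta=0$. By
(\ref{exch}) it commutes with $t$. At $\theta=0$ all $G_j$ equal $1$, so
averaging a constant basis over the group gives a local basis of
invariant germs. In this basis the entries of $t$ are invariant. Their
coefficients therefore belong to the ring $\cO$ of convergent power
series in the $N$ coefficients of $P-(X-2)^N$.

Let $\cM=\cO^{D_n}$, and let $\cA\subset{\rm End}_\cO\,\cM$ be the
commutative $\cO$-algebra generated by the coefficients of $t$. It is
finite over the Henselian ring $\cO$, so it is a product of local rings
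$\cA_\Lambda$. There is one factor for each eigenvalue $\Lambda$ of the
homogeneous chain on $H_n$. Correspondingly
$\cM=\bigoplus\cM_\Lambda$, and each $\cM_\Lambda$ is free over $\cO$.
Since $\cO\to\cA_\Lambda$ is finite and injective, $\cA_\Lambda$ has
Krull dimension $N$.

\begin{lemma}\label{lem:regular}
Each $\cA_\Lambda$ is a regular local ring.
\end{lemma}

\begin{proof}
We must show that its Zariski tangent space has dimension at most $N$. A
tangent vector is a homomorphism to the dual numbers, and it is
determined by the variations $\delta P$ and $\delta\Lambda$. By Lemma
\ref{lem:Q} it induces variations of $Q,\tQ,Z$ that preserve (\ref{E})
and (\ref{cong}). Choose $y$ and $\Pi$ as in Lemmas \ref{lem:coprime} and
\ref{lem:res}. Since $\Pi(u)\Pi(-u)=1$, the function $\delta\log\Pi$ is
odd. Send the tangent vector to
\begin{equation}
(\delta P,\ \delta\log\Pi)\in\cP_{N-1}\oplus
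\{\text{odd series in }u\text{ modulo }u^{2N+1}\}.
\label{embed}
\end{equation}
Both summands have dimension $N$. Since $P$ has a zero of order $2N$ at
$u=0$, the pairing $\Res_{u=0}fg/P$ between them is nondegenerate. So the
direct sum is a symplectic space of dimension $2N$. By Lemma
\ref{lem:res}, the image of (\ref{embed}) is isotropic, and hence has
dimension at most $N$.

It remains to show that (\ref{embed}) is injective. On its kernel
$\delta P=0$, and hence $\delta F=\delta\Lambda_1=0$. Near $u=0$,
(\ref{cong}) says that $\Lambda\equiv\Lambda_1\Pi$ modulo $F$, so
$\delta\Lambda=O(u^{2N+1})$. Also $\delta\Lambda(i\pi)=0$, since
$t(i\pi)=\Lambda_1(i\pi)$. The polynomial
$\delta\Lambda\s{3}\in\cP_{2N+1}$ thus vanishes to order $2N+1$ at
$X=2\cosh3\lambda$, and it also vanishes at $X=-2\cosh3\lambda$. It is
therefore zero.
\end{proof}

We use two standard facts \cite{BH}. A finite module of maximal depth
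over a regular local ring is free (Auslander-Buchsbaum). The quotient of
such a ring by a system of parameters has a one-dimensional socle, that
is, the annihilator of its maximal ideal is one-dimensional.

Being free over $\cO$, the module $\cM_\Lambda$ has depth $N$. By Lemma
\ref{lem:regular} it is free over $\cA_\Lambda$, of some rank
$k_\Lambda\ge1$. By Lemma \ref{lem:far} and analyticity, some linear
combination of the coefficients of $t$ has simple spectrum on $H_n$ for
generic $\theta$. Hence
\[
\sum_\Lambda{\rm rank}_\cO\,\cA_\Lambda\ \ge\ D_n
=\sum_\Lambda k_\Lambda\,{\rm rank}_\cO\,\cA_\Lambda ,
\]
and all $k_\Lambda$ equal $1$.

Now set $\theta=0$, that is, divide by the maximal ideal $\mathfrak m$ of
$\cO$. We find that $H_n$ is the regular representation of
$\mathcal B_n=\cA/\mathfrak m\cA$, which is therefore the algebra
generated by the homogeneous $t(u)$ on $H_n$. The eigenspace of $\Lambda$
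in $H_n$ is the socle of $\cA_\Lambda/\mathfrak m\cA_\Lambda$, so it is
one-dimensional.

The leading coefficient of $t$ distinguishes different values of $n$.
Thus each eigenspace in (\ref{decomp}) is one copy of $V_n$. For the same
reason the commutant of the $t(u)$ preserves the summands of
(\ref{decomp}). The commutant of a commutative algebra in its regular
representation is the algebra itself, so the commutant of the $t(u)$ is
\begin{equation}
\bigoplus_{n=0}^N{\rm End}(V_n)\otimes\mathcal B_n .
\label{commutant}
\end{equation}
This is the algebra generated by $S^\pm$, $S^3$ and the $t(u)$, and (a)
is proved.

\subsection{Counting solutions: proof of (b)}

By Lemma \ref{lem:Q}, for every $\theta$ each eigenvalue $\Lambda$ on
$H_n$ gives a solution of type $n$ with $\Lambda_Q=\Lambda$. Call these
solutions \emph{spectral}. It suffices to show that for $\theta=0$ every
solution is spectral. We bound the number of solutions by Schubert
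calculus, as in \cite{MV}, but with $Z$ fixed instead of $P$.

Let $\mathcal S$ be the Schubert variety of two-dimensional subspaces
$L\subset\cP_{\tilde m}$ with $L\cap\cP_m\ne0$. It has dimension $2N+1$
and codimension $2n+1$. The Wronskians $W_1(L)$ and $W_2(L)$ lie in
$\sigma\cP_{2N+1}$ and are linear in the Pl\"ucker coordinates. They are
never zero, because a rational function of $z$ that is invariant under
$z\mapsto qz$ is constant. So each defines a finite morphism
$\mathcal S\to\mathbb P^{2N+1}$.

Consider the pairs $(L,[Z])\in\mathcal S\times\mathbb P(\cP_N)$ that
satisfy (\ref{QQ1}) up to a scalar. This set is locally defined by $2N+1$
equations, and it is finite over $\mathbb P(\cP_N)$. Each irreducible
component therefore has dimension $N$ and maps onto $\mathbb P(\cP_N)$.
Keep only the components that meet the open set where $\deg Z=N$ and
$L,Z$ have no common zero.

Take a generic point of one of these components, and let $\mathbf y(u)$
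be the vector formed by a basis of $L$. At a zero $v$ of $Z$ we have
$\mathbf y(v)\ne0$ and $W_1(v\pm\lambda)=0$. Hence
\begin{equation}
\mathbf y(v-2\lambda),\ \mathbf y(v),\ \mathbf y(v+2\lambda)
\quad\text{span a space of dimension at most one},
\label{schubert}
\end{equation}
and $W_2(v)=0$. Also $W_2(\lambda)=W_1(2\lambda)=0$. So (\ref{QQ2}) holds
for a unique $[P]\in\mathbb P(\cP_N)$. Let $\mathcal X$ be the closure of
the set of these triples $(L,[Z],[P])$, and let $\pi_Z,\pi_P$ be its
projections to $\mathbb P(\cP_N)$. By Lemma \ref{lem:coprime},
$\mathcal X$ contains all solutions of type $n$, both for $\theta=0$ and
for generic $\theta$.

On $\mathcal X$, equation (\ref{QQ1}) identifies the Pl\"ucker line
bundle with $\pi_Z^*O(2)$, while (\ref{QQ2}) identifies it with
$\pi_Z^*O(1)\otimes\pi_P^*O(1)$. Hence
$\pi_Z^*O(1)\cong\pi_P^*O(1)$. Taking $N$-fold self-intersections, we see
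that $\pi_P$ and $\pi_Z$ have the same positive degree on each component.

For generic $Z$, the planes in the fibre of $\pi_Z$ lie in $\mathcal S$
and satisfy $N$ special Schubert conditions (\ref{schubert}) of
codimension two. They also satisfy the special Schubert condition
$W_1(2\lambda)=0$, of codimension one. These conditions determine $W_1$
up to a scalar, so they have finitely many solutions. The number of
solutions is then at most the intersection number. By Pieri's rule
\cite{Fulton}, that number is the multiplicity of $V_{2n+1}$ in
$V_1\otimes V_2^{\otimes N}$, which is the coefficient of $x^{2n+2}$ in
$(x^2-x^{-2})(x^2+1+x^{-2})^N$. It equals $D_n$.

Thus $\deg\pi_P\le D_n$. For generic $P$ there are $D_n$ distinct
spectral solutions, so they fill the fibre of $\pi_P$. Since $\pi_P$ is
dominant on each component, the spectral solutions are dense in
$\mathcal X$ in the classical topology. A solution for $\theta=0$ is
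therefore a limit of spectral solutions, for which we may choose
$\theta\to0$. A subsequence of the corresponding unit eigenvectors
converges to an eigenvector of $t(u;0)$, so the limit is spectral. This
proves (b).

\subsection{Diagonalizability: proof of (c)}\label{sec:c}

Let $\theta=0$, and let $J$ exchange $\ket+$ and $\ket-$ at every site.
The matrices $\Rc$, $K$ and $M$ are symmetric, so $t(u)^t=t(u)$. For
imaginary $u$ and $\eta$, the weights in (\ref{R}) are real, $K$ is
imaginary, $\bar\psi=J\psi$ and $\bar M=JMJ$. Hence
$t(u)^\dagger=Jt(u)J$. The sesquilinear form
\[
(v,v')=v^\dagger J(S^-)^nv'
\]
on $H_n$ therefore satisfies $(t(u)v,v')=(v,t(u)v')$.

Consider $q=-1$. Call a site occupied if its state is $\ket\pm$, and let
$\Gamma$ be the product of $s^3$ over the second, fourth, \dots\ occupied
sites. Then $\Gamma S^\pm\Gamma=\sum_ks_k^\pm$. On states with $l$
occupied sites, $\Gamma J\Gamma=(-1)^{\lfloor l/2\rfloor}J$. On the
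ordinary highest-weight vectors of weight $n$ in this sector,
$J(\sum_k s^-_k)^n$ acts as $(-1)^{(l-n)/2}n!$. So at $q=-1$ the form is
$(-1)^{\lfloor n/2\rfloor}n!$ times the standard inner product.

The space $H_n$ varies continuously near $q=-1$. Hence $(v,v)\ne0$ for
all nonzero $v\in H_n$ when $q$ lies on a small arc of the unit circle
around $-1$. An operator that is self-adjoint for such a form has real
eigenvalues $\Lambda$. It has no Jordan blocks, since
$(t-\Lambda)^2v=0$ implies $((t-\Lambda)v,(t-\Lambda)v)=0$. So the $t(u)$
are simultaneously diagonalizable on this arc.

Choose a point of the arc that is not a root of unity. By (a), some
linear combination of the coefficients of $t$ has simple spectrum on
$H_n$ there. Its discriminant is a nonzero rational function of $r$, and
so has finitely many zeros. This proves (c).

\section{Discussion}

By (\ref{commutant}), whenever $q$ is not a root of unity, the transfer
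matrices generate an algebra of dimension $\sum_nD_n$, and their
commutant has dimension $\sum_n(n+1)^2D_n$. On each $H_n$ the model is
perfectly integrable in the sense of \cite{Lu}. By (b), each multiplet of
dimension $n+1$ is described by $N-n$ Bethe roots, and different
multiplets have different sets of roots, as proposed in \cite{ANW}. The
state with $S^3=N-\deg Q$ is the highest-weight state of its multiplet,
as anticipated in \cite{N99}.

The exceptions in (c) cannot be removed. For $N=2$ and to first order in
$u$, equation (\ref{bc}) shows that $t(u)$ is a scalar multiple of
$K_2(u)\cT_2(u)$. On $H_0$, which is spanned by $\ket{00}$ and $\psi$,
the Hamiltonian $t'(0)$ is then a non-scalar $2\times2$ matrix. Up to a
nonzero factor, its discriminant is
\[
x^8-6x^6+4x^5+13x^4-4x^3-8x+4,\qquad x=2\cosh\lambda .
\]
By Descartes' rule of signs this polynomial has at most six real roots.
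At a non-real root we have $|q|\ne1$, and the two singlets form a Jordan
block. This illustrates (a): when two eigenvalues of the transfer matrix
collide, their eigenvectors merge, and no new degeneracy appears.

Equation (\ref{E}) has the form of the Baxter equation for an open XXZ
chain with $N$ sites of spin $1$ and one site of spin $\frac12$. The
zeros of $Z$ are the inhomogeneities of that chain, and our $P$ is its
eigenvalue. This exchange of roles underlies the count in Section 2.6.

The theorem concerns only the rank-one model, with the same $K$ matrix at
both ends. The proof of Lemma \ref{lem:regular} used two properties: a
residue identity, and the fact that an eigenvalue is determined by its
values modulo $F$. We expect both to hold for the higher-rank chains of
\cite{ANW,NR1}, but we have not proved this.

\end{document}
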